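\documentclass[aps,prb,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A complete Pfaffian invariant for the symmetry protected phases\\ of field tensor network states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gasull, Tilloy, Cirac and Sierra moved the spin symmetry of the SU(2)$_1$ field tensor network state (fTNS) to its virtual space, and used it to tell apart the two Majumdar-Ghosh limits. We classify these states away from those limits. The invariant is the sign of the Pfaffian of the cotangent matrix of the spin positions. Whenever an associated Lax matrix has a gap, which requires no periodicity, we prove an area law and show that this sign is the projective class of the virtual symmetry. Two such states are connected by a symmetric circuit of sublinear range if and only if their signs agree. For periodic positions on a circle we obtain the phase diagram for every unit cell. If the Pfaffian of the cell is nonzero, the state lies in one of the two Majumdar-Ghosh phases, although its correlations decay as the inverse square of the distance. If it is zero, the state has Luttinger liquid fluctuations and no circuit of sublinear range prepares it.
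\end{abstract}

\maketitle

\section{Introduction}

Tensor networks turn global questions about a many-body state into questions about its tensors. For matrix product states (MPS), a physical symmetry induces a projective representation on the virtual space, whose class labels the symmetry protected topological (SPT) phase \cite{MPSclass}. Operator algebras extend this label to all pure symmetric states with the split property \cite{Matsui,BN,Ogata}. It can also be detected with the Lieb-Schultz-Mattis twist operator \cite{twist}, and Tasaki recently proved that the two indices agree for gapped finite-range chains \cite{Tasaki26}. The general criteria for applying these results start from a gapped Hamiltonian, also in the presence of long-range interactions \cite{LYZZ}. At criticality, phases can be distinguished by the charges of string operators \cite{VTJP}.

Field tensor network states (fTNS) \cite{fTNS} have a conformal field theory (CFT) as their virtual space, so they can have algebraic correlations. The basic example is the SU(2)$_1$ conformal block, whose parameters are the positions of the spins \cite{CS,NCS}. Equal spacing gives the Haldane-Shastry state. Colliding pairs give the two Majumdar-Ghosh states, and other MPS limits of conformal blocks arise on thin tori \cite{FCS}.

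Gasull \emph{et al.}\ \cite{GTCS} represented the physical spin of this fTNS by commutators with conformal charges. They found a trivial virtual representation when two insertions collide, and a nontrivial one when they sit on the edges of an infinitely wide strip. From the prefactor of the two-spin functional they argued that any dimerization favors one of the two. Their analysis does not give an invariant at finite separations or for larger unit cells. Its notion of equivalence also refers to redefinitions of the virtual space, and not to operations on the spins. Other studies of unequal spacings in this state have been mostly numerical \cite{CS,NCS,SP,PSN}.

In this paper we find the invariant for general positions on a circle, identify it with the class of the virtual representation, and prove that it is complete. We assume nothing about a parent Hamiltonian. The role of the energy gap is played by the gap of an explicit $N\times N$ matrix, which we determine for every periodic arrangement.

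Section II introduces the states and the invariant. Section III gives the symmetry relation on the virtual space. Section IV contains the classification and the phase diagram. The proofs are in the appendices.

\section{The SU(2)$_1$ fTNS on a circle}

Place an even number $N$ of spins $s_j=\pm1$ at points $x_1<\dots<x_N<x_1+N$ of a ring of length $N$. Write $\theta_j=2\pi x_j/N$, and let $d_{ij}$ be the distance from $x_i$ to $x_j$ along the ring. Sewing and closing strips with aligned insertions gives
\begin{equation}\label{state}
\psi(s)\propto\delta_{\sum_js_j,0}\prod_{j\ \mathrm{odd}}s_j\prod_{i<j}\Big(\sin\frac{\theta_j-\theta_i}{2}\Big)^{s_is_j/2}.
\end{equation}
This state is a singlet for all positions \cite{NCS}. We normalize it and regard functions of $s$ both as operators and as random variables with law $P=|\psi|^2$. For such a function, $\|f\|_2^2=\av{|f|^2}$. Bond $b$ joins sites $b$ and $b+1$.

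Define antisymmetric matrices with off-diagonal entries
\begin{equation}
K_{ij}=\csc\frac{\theta_j-\theta_i}{2},\qquad T_{ij}=\cot\frac{\theta_j-\theta_i}{2}.
\end{equation}
The Hermitian matrix $L=iK$ is the Lax matrix of the classical Sutherland model with all particles at rest. Our invariant is
\begin{equation}
\nu=\sgn\Pf T .
\end{equation}

\begin{lemma}\label{pf}
For all complex $\varphi_j$ and every set $J$ of sites,
\begin{equation}\label{gen}
\av{e^{i\sum_j\varphi_js_j}}=\frac{\Pf[\cos(\varphi_i-\varphi_j)K_{ij}]}{\Pf K},\qquad
\Big\langle\prod_{j\in J}s_j\Big\rangle=\Pf K_J\,\Pf (K^{-1})_J .
\end{equation}
Here $\Pf K>0$, the subscript denotes a principal submatrix, and Pfaffians of odd size are zero. The eigenvalues of $L$ are $\pm\Lambda_1,\dots,\pm\Lambda_{N/2}$, with
\begin{equation}\label{spec}
\Lambda_1\ge1,\qquad \Lambda_{k+1}\ge\Lambda_k+2,\qquad (\Pf T)^2=\prod_k(\Lambda_k^2-1).
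\end{equation}
The twist expectation $\tau=\av{\exp(-\frac i2\sum_j\theta_js_j)}$ satisfies
\begin{equation}\label{tau}
\tau=\frac{\Pf T}{\Pf K}=\nu\prod_k\sqrt{1-\Lambda_k^{-2}},\qquad 1-\Lambda_1^{-1}\le\tau^2\le1-\Lambda_1^{-2}.
\end{equation}
\end{lemma}

The ingredients of this lemma are classical. Equation (\ref{gen}) expresses the free-fermion structure of the two-component Coulomb gas \cite{Gaudin}. St\'ephan and Pollmann found such formulas for equal spacing and for a different inhomogeneous family \cite{SP}. The spacing of the eigenvalues is a known property of the Sutherland action variables \cite{Lax}.

By (\ref{tau}), the twist is quantized in a limit exactly when $\Lambda_1\to\infty$. We call the positions \emph{Lax-gapped}, with constants $a,\gamma>0$, if
\begin{equation}\label{gap}
a\le x_{j+1}-x_j\le a^{-1}\quad\text{for all }j,\qquad \Lambda_1\ge\gamma N,
\end{equation}
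where $x_{N+1}=x_1+N$. In statements about such positions we take $N\ge4/\gamma$, and $C$ denotes constants depending only on $a$ and $\gamma$.

\section{Symmetry relations on the virtual space}

For an injective MPS in canonical form, the virtual space of a bond is spanned by the Schmidt vectors of a half chain. The virtual symmetry is the rotation of that half chain. We use the same description for the fTNS, because it depends only on the state and no choice of boundary functions can change it. For a state with algebraic correlations, however, a Hilbert space for the half chain need not exist. Its existence is part of our first result.

By a \emph{thermodynamic limit} we mean a state $\omega$ of the infinite chain obtained as a limit of local expectation values along a sequence with $N\to\infty$ and with $a,\gamma,\nu$ fixed. Sites are labeled modulo $N$. Every such sequence has a convergent subsequence.

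\begin{theorem}\label{virtual}
Suppose that the positions are Lax-gapped.

(a) Every arc has von Neumann entanglement entropy at most $C$, and $|\av{s_is_j}|\le C/d_{ij}^2$.

(b) Every thermodynamic limit is pure. At each bond $b$ its GNS Hilbert space factorizes as $\mathcal H_b^{\rm L}\otimes\mathcal H_b^{\rm R}$, with each half chain acting irreducibly on its own factor.

(c) Rotations of the spins $j>b$ are implemented by a unique continuous unitary representation $V_b$ of SU(2) on $\mathcal H^{\rm R}_b$. Define the tensor $\mathsf A^s:\mathcal H^{\rm R}_b\to\mathcal H^{\rm R}_{b-1}=\mathbb C^2\otimes\mathcal H^{\rm R}_b$ by $\mathsf A^s\xi=|s\rangle\otimes\xi$. Then
\begin{equation}\label{pull}
\sum_{s'}g_{s's}\,\mathsf A^{s'}=V_{b-1}(g)\,\mathsf A^s\,V_b(g)^\dagger,\qquad V_b(-1)=(-1)^b\nu .
\end{equation}
\end{theorem}

Thus $V_b$ is a linear representation of SO(3) when $(-1)^b\nu=1$, and a nontrivial projective one otherwise. It commutes with the reduced density operator of the half chain. In the projective case every entanglement level therefore has even degeneracy.

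\section{Distinct SPT phases beyond the Majumdar-Ghosh point}

We now show that $\nu$ decides which states can be transformed into each other. A \emph{circuit} is a product of layers of unitary gates, where the gates of one layer act on disjoint arcs. It has \emph{range} $r$ if the largest gate sizes of its layers add up to at most the integer $r$. For example, a nearest-neighbor circuit of depth $t$ has range $2t$. A circuit is \emph{symmetric} if each gate commutes with SU(2). Let $\mathrm{MG}_+$ and $\mathrm{MG}_-$ be the products of singlets on the pairs $(2k-1,2k)$ and $(2k,2k+1)$, respectively.

\begin{theorem}\label{class}
Let $\psi,\psi'$ be Lax-gapped fTNS on $N$ sites, with invariants $\nu,\nu'$.

(a) If $\nu\ne\nu'$, every symmetric circuit $W$ of range $r$ satisfies
\begin{equation}\label{overlap}
|\langle\psi'|W|\psi\rangle|\le 2^{-\lfloor N/(12r)\rfloor/2}+C\sqrt N/r .
\end{equation}

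(b) For all $\varepsilon,\eta>0$ and $N\ge N_0(a,\gamma,\varepsilon,\eta)$, there is a symmetric two-layer circuit $W$ of range at most $\eta N$ with $\|W\psi-\mathrm{MG}_\nu\|\le\varepsilon$.
\end{theorem}

A circuit of range $r$ also has every larger range, so we may take $r\ge N^{3/4}$ in (\ref{overlap}). Hence symmetric circuits of range $o(N)$ can make the overlap tend to one if $\nu=\nu'$, while it must tend to zero if $\nu\ne\nu'$. Huang and Chen proved a linear depth bound between gapped SPT phases using string operators \cite{HC}. We follow that idea in part (a), and construct the strings for the states (\ref{state}).

It remains to decide when (\ref{gap}) holds. Take a unit cell $y_1<\dots<y_p<y_1+1$ with $p$ even and repeat it $M$ times, so that $N=pM$ and $x_{\alpha+np}=p(y_\alpha+n)$. Let $L_p,T_p$ be the $p\times p$ matrices for the angles $2\pi y_\alpha$. Let $\lambda_1<\lambda_2<\cdots$ be the positive eigenvalues of $L_p$.

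\begin{theorem}\label{periodic}
For every unit cell and every $M$,
\begin{equation}\label{cell}
\Lambda_1=M(\lambda_1-1)+1,\qquad \nu=\sgn\Pf T_p .
\end{equation}

(a) If $\Pf T_p\ne0$, the positions are Lax-gapped with $\gamma=(\lambda_1-1)/p$. With $u=T_p^{-1}(1,\dots,1)^{\mathsf T}$,
\begin{equation}\label{tail}
\lim_{M\to\infty}\av{s_\alpha s_{\beta+np}}=\frac{u_\alpha u_\beta}{\pi^2n^2}+O(n^{-3}).
\end{equation}
There is a $\delta>0$, independent of $M$, such that arbitrary displacements of the $x_j$ by at most $\delta$ preserve $\nu$ and a uniform Lax gap.

(b) If $\Pf T_p=0$, then $\tau=0$. For smooth real periodic $f,g$, the observables $X_f=\sum_jf(\theta_j)s_j$ satisfy
\begin{equation}\label{LL}
\lim_{M\to\infty}\av{X_fX_g}=2\sum_{n\in\mathbb Z}|n|\,\hat f_n\,\hat g_{-n},\qquad f(\theta)=\sum_n\hat f_ne^{in\theta}.
\end{equation}
No circuits of range $o(N)$, symmetric or not, prepare these states from product states with error tending to zero.
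\end{theorem}

Equation (\ref{LL}) is the Luttinger liquid law of the Haldane-Shastry chain, which is the case of equal spacing. In case (a) we have $u\ne0$, so correlations never decay exponentially. The thermodynamic limit is then neither an injective MPS nor the unique gapped ground state of a finite-range Hamiltonian \cite{HK}. It nevertheless lies in a definite SPT phase. This gives a precise meaning to the critical SPT order proposed in \cite{GTCS}. The form of $\nu$ recalls Kitaev's Majorana number \cite{Kitaev}, although here the matrix is not a Hamiltonian of the chain.

For the two-spin cell of \cite{GTCS}, put $d=y_2-y_1$. Then $\Pf T_2=\cot\pi d$ and $\lambda_1=1/\sin\pi d$. The whole interval $0<d<\frac12$ is in the phase of $\mathrm{MG}_+$, and the whole interval $\frac12<d<1$ is in that of $\mathrm{MG}_-$. The positive Lax eigenvalues are $w+2j+1$, with $w=M(\lambda_1-1)$ and $0\le j<M$. As $M\to\infty$ at fixed $w$, Eq.~(\ref{tau}) gives
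\begin{equation}
\tau^2\longrightarrow\frac{\Gamma(\frac{w+1}2)^2}{\Gamma(\frac w2)\,\Gamma(\frac w2+1)} .
\end{equation}
The crossover length $1/(\lambda_1-1)$ diverges as $2/[\pi(d-\frac12)]^2$ cells.

For larger cells, the phase is not decided by whether the odd or the even bonds are shorter on average. The cell $y=(0,1,4,9)/12$ has odd and even bonds of equal total length. Yet $\Pf T_4=1+\frac13-1=\frac13$, so this cell and all nearby ones are in the phase of $\mathrm{MG}_+$.

\section{Conclusions}

For Lax-gapped positions, the sign of one Pfaffian gives the twist index, the class of the virtual representation, and the equivalence class under symmetric circuits. For periodic positions its zero set is exactly the phase boundary.

The results concern level one and insertions on a single circle. They do not classify aperiodic positions with $\Lambda_1=o(N)$. Theorem \ref{class}(b) bounds the range of the circuit, but not the depth needed to build its gates from two-spin gates. It would also be interesting to find the analogue of the Lax gap at higher level and in two dimensions, where (\ref{gen}) is not available.

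\begin{thebibliography}{99}
\bibitem{MPSclass} F. Pollmann, A. M. Turner, E. Berg and M. Oshikawa, Phys. Rev. B \textbf{81}, 064439 (2010); X. Chen, Z.-C. Gu and X.-G. Wen, Phys. Rev. B \textbf{83}, 035107 (2011); N. Schuch, D. P\'erez-Garc\'ia and J. I. Cirac, Phys. Rev. B \textbf{84}, 165139 (2011).
\bibitem{Matsui} T. Matsui, Commun. Math. Phys. \textbf{218}, 393 (2001).
\bibitem{BN} S. Bachmann and B. Nachtergaele, J. Stat. Phys. \textbf{154}, 91 (2014).
\bibitem{Ogata} Y. Ogata, Commun. Math. Phys. \textbf{374}, 705 (2020); Trans. Amer. Math. Soc. Ser. B \textbf{8}, 39 (2021).
\bibitem{twist} E. Lieb, T. Schultz and D. Mattis, Ann. Phys. \textbf{16}, 407 (1961); M. Nakamura and S. Todo, Phys. Rev. Lett. \textbf{89}, 077204 (2002); H. Tasaki, Phys. Rev. Lett. \textbf{121}, 140604 (2018).
\bibitem{Tasaki26} H. Tasaki, arXiv:2609.34119.
\bibitem{LYZZ} R. Liu, J. Yi, S. Zhou and L. Zou, arXiv:2405.14929.
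\bibitem{VTJP} R. Verresen, R. Thorngren, N. G. Jones and F. Pollmann, arXiv:1905.06969.
\bibitem{fTNS} A. E. B. Nielsen, B. Herwerth, J. I. Cirac and G. Sierra, Phys. Rev. B \textbf{103}, 155130 (2021).
\bibitem{CS} J. I. Cirac and G. Sierra, Phys. Rev. B \textbf{81}, 104431 (2010).
\bibitem{NCS} A. E. B. Nielsen, J. I. Cirac and G. Sierra, arXiv:1109.5470.
\bibitem{FCS} A. Franco-Rubio, J. I. Cirac and G. Sierra, arXiv:2507.22735.
\bibitem{GTCS} A. Gasull, A. Tilloy, J. I. Cirac and G. Sierra, \emph{Symmetries and field tensor network states}, arXiv:2209.11253.
\bibitem{SP} J.-M. St\'ephan and F. Pollmann, arXiv:1608.06856.
\bibitem{PSN} S. Pai, N. S. Srivatsa and A. E. B. Nielsen, arXiv:2003.12579.
\bibitem{Gaudin} M. Gaudin, J. Physique \textbf{46}, 1027 (1985).
\bibitem{Lax} D. Kazhdan, B. Kostant and S. Sternberg, Comm. Pure Appl. Math. \textbf{31}, 481 (1978); S. N. M. Ruijsenaars, Publ. RIMS \textbf{31}, 247 (1995); L. Feh\'er and V. Ayadi, arXiv:1005.4531.
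\bibitem{HC} Y. Huang and X. Chen, arXiv:1401.3820.
\bibitem{HK} M. B. Hastings and T. Koma, Commun. Math. Phys. \textbf{265}, 781 (2006); B. Nachtergaele and R. Sims, \emph{ibid.} \textbf{265}, 119 (2006).
\bibitem{Kitaev} A. Yu. Kitaev, Phys.-Usp. \textbf{44}, 131 (2001).
\bibitem{WVHC} M. M. Wolf, F. Verstraete, M. B. Hastings and J. I. Cirac, Phys. Rev. Lett. \textbf{100}, 070502 (2008).
\bibitem{RG} F. Verstraete, J. I. Cirac, J. I. Latorre, E. Rico and M. M. Wolf, Phys. Rev. Lett. \textbf{94}, 140601 (2005).
\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1} (Springer, 1987).
\bibitem{Bargmann} V. Bargmann, Ann. Math. \textbf{59}, 1 (1954).
\end{thebibliography}

\section*{Proof of the Pfaffian formulas}

We prove Lemma \ref{pf}, starting from the identity
\begin{equation}\label{cauchy}
\delta_{\sum_js_j,0}\prod_{i<j}\Big(\sin\frac{\theta_j-\theta_i}2\Big)^{s_is_j}=\Pf\big[K_{ij}\,1_{s_i\ne s_j}\big].
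\end{equation}
Both sides vanish unless $s$ is neutral, and both are antisymmetric under permutations of the pairs $(\theta_j,s_j)$. We may therefore take $s=(+,-,+,-,\dots)$ with angles $2\alpha_1,2\beta_1,2\alpha_2,2\beta_2,\dots$. Then (\ref{cauchy}) is Cauchy's identity
\[
\det\frac1{\sin(\beta_l-\alpha_k)}=\frac{\prod_{k<l}\sin(\alpha_k-\alpha_l)\sin(\beta_l-\beta_k)}{\prod_{k,l}\sin(\beta_l-\alpha_k)} .
\]
Multiply (\ref{cauchy}) by $e^{i\sum\varphi_js_j}$ and sum over $s$. Each pair in the Pfaffian acquires the factor $2\cos(\varphi_i-\varphi_j)$. This gives $\Pf K>0$ and the first formula in (\ref{gen}). Comparing coefficients of $\prod_{J}\sin\varphi_j\prod_{J^c}\cos\varphi_j$ gives
\[
i^{|J|}\Big\langle\prod_{j\in J}s_j\Big\rangle=\sgn(J,J^c)\frac{\Pf K_J\Pf K_{J^c}}{\Pf K}=\Pf K_J\,\Pf(-K^{-1})_J,
\]
by Jacobi's identity for Pfaffians. This is the second formula.

Let $z_j=e^{i\theta_j}$, $Z=\mathrm{diag}(z_j)$ and $v_j=e^{i\theta_j/2}$. Comparing entries gives
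\begin{equation}\label{rank}
ZLZ^\dagger=L-2+2vv^\dagger .
\end{equation}
By interlacing for a rank-one perturbation, the ordered eigenvalues of $L$ obey $\mu_k\le\mu_{k+1}-2$. The spectrum is symmetric and $N$ is even, so $\Lambda_1\ge1$.

Let $\mathbf 1$ be the vector of ones. Since $\cot t+i=e^{it}/\sin t$, the matrix $T+i\mathbf 1\mathbf 1^{\mathsf T}$ is conjugate to $K+i$. Its determinant equals $\det T$, because the adjugate of $T$ is antisymmetric. Hence $\det T=\det(K+i)=\prod_k(\Lambda_k^2-1)$.

Setting $\varphi_j=-\theta_j/2$ gives the equalities in (\ref{tau}). The upper bound keeps only the factor $k=1$. The lower bound follows from $\prod_{n\ge0}[1-(\Lambda_1+n)^{-2}]=1-\Lambda_1^{-1}$.

\section*{Proof of the fluctuation bounds}

Here we turn the Lax gap into a bound on charge fluctuations. Define the height function
\[
h(x)=\sum_j\sigma(x_j-x)s_j,\qquad \sigma(t)=\tfrac12-\tfrac tN\quad(0<t<N),
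\]
with $\sigma$ extended periodically. By neutrality, $h$ takes a constant value $h_b$ on bond $b$. Moreover
\begin{equation}\label{height}
h_{b-1}-h_b=s_b,\qquad \av{e^{i\pi h_b}}=(-1)^b\tau .
\end{equation}
Let $\mathbb Z_b$ denote the set of integers $n$ with $(-1)^n=(-1)^b\nu$.

\begin{lemma}\label{fluct}
For Lax-gapped positions:

(i) $N^{-1}|K_{ij}|+N|(K^{-1})_{ij}|\le C/d_{ij}$ for $i\ne j$.

(ii) $\|h_b\|_2\le C$, and $\|\int_Ih\,dx\|_2\le C|I|^{1/2}$ for every interval $I$ of the ring.

(iii) For $1\le m<N$ there is a function $n_b$ of the $m$ spins to the right of bond $b$, with values in $\mathbb Z_b$ and odd under spin reversal, such that $\|n_b-h_b\|_2\le Cm^{-1/2}$. The same holds with the $m$ spins to the left.
\end{lemma}

\emph{Proof.} Let $G=L^{-1}$ and $\Xi=ZGZ^\dagger-G$. Since $\Lambda_1\ge4$, we can invert (\ref{rank}) by the Sherman-Morrison formula:
\[
\Xi=\Xi_0-\beta\,\xi\xi^\dagger,\qquad \Xi_0=2[L(L-2)]^{-1},\qquad \xi=(L-2)^{-1}v .
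\]
Here $\|\Xi_0\|\le CN^{-2}$, and
\[
\beta=\frac{2\det(L-2)}{\det L}=2\prod_k(1-4\Lambda_k^{-2})>0 .
\]
Thus $\Xi\le CN^{-2}$ as a Hermitian matrix. The diagonal of $\Xi$ vanishes, so $\beta|\xi_j|^2\le\|\Xi_0\|$. It follows that $|z_i-z_j||G_{ij}|=|\Xi_{ij}|\le2\|\Xi_0\|$. Together with $|z_i-z_j|\ge4d_{ij}/N$, this proves (i). By (\ref{gen}) it also proves the correlation bound in Theorem \ref{virtual}(a).

For $i\ne j$ we have $\av{s_is_j}=L_{ij}G_{ij}$, and hence $|z_i-z_j|^2\av{s_is_j}=-2\bar v_i\Xi_{ij}v_j$. Neutrality gives
\begin{equation}\label{var}
\Big\|\sum_jf_js_j\Big\|_2^2=-\frac12\sum_{i,j}|f_i-f_j|^2\av{s_is_j}.
\end{equation}
Take $f_j=1/(z_j-\zeta)$, for which $|f_i-f_j|^2=|z_i-z_j|^2|f_i|^2|f_j|^2$. The right side of (\ref{var}) is then the quadratic form of $\Xi$ on the vector with entries $|f_j|^2v_j$. Therefore
\begin{equation}\label{key}
\Big\|\sum_j\frac{s_j}{z_j-\zeta}\Big\|_2^2\le\frac C{N^2}\sum_j|z_j-\zeta|^{-4}.
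\end{equation}

For $w=x+iy$ with $y\ge0$, put $\zeta=e^{2\pi iw/N}$ and $\Phi(w)=\pi^{-1}\sum_js_j\log(1-\zeta/z_j)$. This function is analytic for $y>0$ and vanishes as $y\to\infty$. On the real axis $\operatorname{Im}\Phi=h$. If $d_j$ is the ring distance from $x$ to $x_j$, then
\[
\Phi'(w)=-\frac{2i\zeta}N\sum_j\frac{s_j}{z_j-\zeta},\qquad |z_j-\zeta|^2\ge\frac{16|\zeta|}{N^2}(d_j^2+y^2).
\]
Suppose that $x$ is the midpoint of a bond, or that $y\ge a$. Then (\ref{key}) gives
\[
\|\Phi'(w)\|_2^2\le C\sum_j(d_j^2+y^2)^{-2}\le C(1+y)^{-3}.
\]
Integrating vertically, $\|\Phi(w)\|_2\le C(1+y)^{-1/2}$. At $y=0$ this bounds $h_b$.

If $I$ ends at bond midpoints, deform $\int_I\Phi$ onto the other three sides of the square above $I$. This is allowed because the singularities on the axis are logarithmic. Each side contributes at most $C|I|^{1/2}$ in norm. For general $I$, the incomplete bonds add at most $C\min(|I|,1)$. This proves (ii).

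Let $c$ be the midpoint of bond $b$, and define the smeared charge
\begin{equation}\label{q}
q_b^\ell=\sum_{c<x_j<c+\ell}\Big(1-\frac{x_j-c}\ell\Big)s_j=h_b-\frac1\ell\int_c^{c+\ell}h\,dx .
\end{equation}
By (ii), $\|q_b^\ell-h_b\|_2\le C\ell^{-1/2}$. Since $1-\cos\pi t\ge2t^2$ on $[0,1]$, Eqs.~(\ref{tau}) and (\ref{height}) give
\[
\|\operatorname{dist}(h_b,\mathbb Z_b)\|_2^2\le\tfrac12(1-|\tau|)\le C/N .
\]
Let $n_b$ be the point of $\mathbb Z_b$ nearest to $q_b^{am}$, with ties broken in the direction of $s_{b+1}$. It is odd under spin reversal, and $|n_b-h_b|\le\operatorname{dist}(h_b,\mathbb Z_b)+2|q_b^{am}-h_b|$. Averaging $h$ to the left of $c$ gives the other version of (iii). \hfill$\square$

\section*{Proof of the area law}

We first show that $P$ is approximately Markov. The relative entropy step adapts the thermal argument of \cite{WVHC}.

Let $B$ be an arc of at least $3m$ sites, whose complement $Y$ has at least $m$ sites. Let $\partial B$ consist of the $m$ outermost sites at each end of $B$, and let $A=B\setminus\partial B$. We also regard $A$ and $Y$ as intervals ending at bond midpoints.

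On $A$ put $h_A=h+n_b-h_b$, where $b$ is the left end of $A$ and $n_b$ is computed from all spins of $A$. Then $h_A$ is integer valued and depends only on $s_A$. By Lemma \ref{fluct}(iii), it obeys the bounds (ii) for $I\subset A$. Define $h_Y$ in the same way.

Let $\Sigma$ be a list containing $s_{\partial B}$, the four end values of $h_A$ and $h_Y$, and possibly further functions of $s_A$. It fixes the total charges of $A$ and $Y$. Given $\Sigma$, the law of $(s_A,s_Y)$ is therefore supported on a product set. On that set it is a positive function of $s_A$, times a positive function of $s_Y$, times $e^{\mathcal E}$, where
\[
\mathcal E=\sum_{i\in A,\,j\in Y}s_is_j\,\kappa(x_i-x_j),\qquad \kappa(x)=\log|\sin(\pi x/N)| .
\]
Let $Q$ have the same marginals as $P$ for $(\Sigma,s_A)$ and for $(\Sigma,s_Y)$, with $s_A$ and $s_Y$ independent given $\Sigma$. The relative entropy satisfies
\begin{equation}\label{KL}
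D(P\|Q)\le D(P\|Q)+D(Q\|P)=\av{\mathcal E}_P-\av{\mathcal E}_Q .
\end{equation}
Any function of $(\Sigma,s_A)$ alone, or of $(\Sigma,s_Y)$ alone, cancels on the right. The spins are minus the jumps of $h_A$ and $h_Y$, so we can integrate by parts in both variables. The boundary terms cancel in (\ref{KL}), and $\mathcal E$ can be replaced by
\[
\int_Ah_A(x)\phi(x)\,dx,\qquad \phi(x)=-\int_Yh_Y(x')\kappa''(x-x')\,dx' .
\]

Let $t$ and $t'$ be the distances of $x\in A$ and $x'\in Y$ from the nearest ends of their intervals. Then $|\kappa^{(k)}(x-x')|\le C(m+t+t')^{-k}$ for $k=2,3,4$. On each half of $Y$, the primitive of $h_Y$ based at the outer end has norm at most $C\sqrt{t'}$. One more integration by parts gives
\[
\|\phi(x)\|_2\le C(m+t)^{-3/2},\qquad \|\phi'(x)\|_2\le C(m+t)^{-5/2}.
\]
Let $t_*$ be half the length of $A$. For $t\le t_*$, let $F_\pm(t)$ be the integrals of $h_A$ over the intervals of length $t$ at its two ends. Integrate by parts on both halves of $A$. We may subtract any function of $\Sigma$ from $F_\pm(t)$ without changing (\ref{KL}). The Cauchy-Schwarz inequality, under $P$ and under $Q$, then gives
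\begin{equation}\label{master}
D(P\|Q)\le \frac{C\,e(t_*)}{(m+t_*)^{3/2}}+C\int_0^{t_*}\frac{e(t)\,dt}{(m+t)^{5/2}},\qquad
e(t)=\max_\pm\inf_f\|F_\pm(t)-f(\Sigma)\|_2 .
\end{equation}
We always have $e(t)\le C\sqrt t$, so $D(P\|Q)\le C/m$.

For the area law we need a summable bound. Add to $\Sigma$ the integer parts of $F_\pm(t)$ at all multiples $t$ of $\sqrt m$ with $t\le\min(t_*,m^{5/4})$. Then $e(t)\le Cm^{1/4}$ for $t\le m^{5/4}$, and (\ref{master}) improves to
\[
\|\sqrt P-\sqrt Q\|^2\le D(P\|Q)\le Cm^{-5/4}.
\]
The vector $\sqrt Q$ is an orthogonal sum of product vectors across $B|Y$, one for each value of $\Sigma$. Besides $2m$ spins, $\Sigma$ contains $O(m^{3/4})$ integers, each with second moment $O(m^{5/4})$. By Chebyshev's inequality, all of them are at most $m^2$ in modulus except with probability $O(m^{-2})$. Discarding the exceptional values leaves a vector of Schmidt rank at most $e^{Cm}$.

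The state $\psi$ differs from $\sqrt P$ by single-site signs. Its Schmidt weight beyond the first $e^{Cm}$ levels is therefore at most $Cm^{-5/4}$. If $B$ is the shorter of the two arcs, this holds for every $m\ge1$, since the Schmidt rank is at most $2^{3m}$ when $3m>|B|$.

Draw a Schmidt index according to its weight. Let $\mu$ be the least $m\ge1$ for which the index is at most $e^{Cm}$. The tail bound is summable, so $\av\mu\le C$. The entropy of $\mu$ is at most $1+\log\av\mu$, and the entropy of the index given $\mu$ is at most $C\av\mu$. This completes the proof of Theorem \ref{virtual}(a).

\section*{Proof of the symmetry action on the virtual space}

The next lemma shows that the state can be cut by local unitaries. Its proof approximates $\psi$ by a state of the form familiar from the renormalization of MPS \cite{RG}.

\begin{lemma}\label{cut}
For $n\ge2$ and $\varepsilon>0$ there is an $\ell=\ell(a,\gamma,n,\varepsilon)$ with the following property. Take a Lax-gapped state and $n$ bonds at least $3\ell$ sites apart. There are unitaries $O_i$, acting on the $2\ell$ sites around these bonds, such that $\prod_iO_i\psi$ is within $\varepsilon$ of a product of unit vectors on the $n$ arcs between the bonds.
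\end{lemma}

\emph{Proof.} Use (\ref{master}) with no further functions in $\Sigma$. Pinsker's inequality gives $\|P-Q\|_1\le Cm^{-1/2}$.

Each end value in $\Sigma$ is within $Cm^{-1/2}$, in $\|\cdot\|_2$, of the height at that bond. So is the integer of Lemma \ref{fluct}(iii) computed from the adjacent part of $\partial B$. The two integers therefore agree at all four ends, except with probability $C/m$. This event depends only on $\Sigma$. Conditioning $Q$ on it gives a law in which $s_A$ and $s_Y$ are independent given $s_{\partial B}$. Hence there is a kernel $p_B(s_A|s_{\partial B})$ such that resampling $s_A$ with it changes $P$ by at most $Cm^{-1/2}$ in $\|\cdot\|_1$.

Take $\ell\ge3m$ and divide the ring into $2n$ blocks: the windows of $2\ell$ sites, and the arcs between them. Resample the interior of every block. Markov kernels contract $\|\cdot\|_1$, so the total change is at most $Cnm^{-1/2}$.

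The spins that were not resampled form $2n$ clusters of $2m$ sites, separated by at least $\ell/3$ sites. Apply (\ref{gen}) to any set of these spins, rescaling its two matrices by $N^{-1}$ and $N$. By Lemma \ref{fluct}(i), all entries are bounded, and those between different clusters are $O(1/\ell)$. Thus all moments factorize over the clusters up to $O_{m,n}(1/\ell)$. Any reordering sign occurs in both Pfaffians and cancels. The joint law of the clusters then factorizes to the same accuracy.

Choosing first $m$ and then $\ell$ large, we obtain $\|P-P'\|_1\le\varepsilon^2$ for
\[
P'(s)=\prod_{\text{clusters }J}P(s_J)\prod_{\text{blocks }B}p_B(s_A|s_{\partial B}).
\]
Hence $\|\sqrt P-\sqrt{P'}\|\le\varepsilon$. To prepare $\sqrt{P'}$, start from a product of cluster states with all other spins up, and apply on each block a unitary controlled by $s_{\partial B}$. Let $O_i$ undo this unitary, and the single-site signs, on the $i$th window. No remaining cluster or unitary crosses a chosen bond. \hfill$\square$

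\medskip
We now prove Theorem \ref{virtual}(b,c). Let $\omega$ be a thermodynamic limit, with GNS vector $\Omega$. We pass freely to subsequences along which the spacings, and any operators or states on fixed sets of sites, converge.

\emph{Purity.} Apply Lemma \ref{cut} at the bonds $\pm R$, with $R$ large. In the limit we obtain a vector $\xi$ on the arc between them and a local projector $\Pi=(O_1O_2)^\dagger|\xi\rangle\langle\xi|O_1O_2$ with $\omega(\Pi)\ge1-\varepsilon^2$. If $\omega=(\omega_1+\omega_2)/2$, then $\omega_i(\Pi)\ge1-2\varepsilon^2$. An observable $X$ supported between the two windows satisfies $\Pi X\Pi=\langle\xi|X|\xi\rangle\Pi$. Hence $|\omega_1(X)-\omega_2(X)|\le C\varepsilon\|X\|$. Letting $R\to\infty$ and then $\varepsilon\to0$ gives $\omega_1=\omega_2$.

\emph{Factorization.} Apply Lemma \ref{cut} at $b$ and at the opposite bond of the ring. In the limit, the state $\omega'$ of the vector $O_1\Omega$ is within $2\varepsilon$ of a product state across $b$. Consequently
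\begin{equation}\label{split}
\|\omega'-\omega'_{\rm L}\otimes\omega'_{\rm R}\|\le6\varepsilon .
\end{equation}
The half-chain restrictions of a pure state are factor states, and so is their product. Two factor states are either quasi-equivalent or disjoint, and disjoint states are at distance $2$ \cite{BR}. For $\varepsilon<1/3$, the state $\omega'$ is therefore quasi-equivalent to the product of its restrictions. For a pure state, this split property is equivalent to the factorization of its GNS representation \cite{Matsui,Ogata}. Since $\omega$ and $\omega'$ share that representation, (b) follows.

\emph{The representation.} Global rotations act by a continuous representation $U(g)$ that fixes $\Omega$ and preserves both half-chain algebras. They thus induce continuous projective representations on both factors. Such a representation of SU(2) lifts uniquely to a unitary one \cite{Bargmann}. We call the lifts $V_b^{\rm L}$ and $V_b$. Uniqueness gives $U=V_b^{\rm L}\otimes V_b$ and $V_{b-1}(g)=g\otimes V_b(g)$. The latter is the first relation in (\ref{pull}).

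To find $V_b(-1)$ we use the strong-limit construction of \cite{BN,Tasaki26}, with Lemma \ref{fluct} in place of an energy gap. The charges (\ref{q}) commute, and $q_b^\ell\Omega$ is Cauchy as $\ell\to\infty$. Put $E_\ell(\varphi)=e^{i\varphi q_b^\ell/2}$. For local $X$,
\[
E_\ell X\Omega=(E_\ell XE_\ell^\dagger)E_\ell\Omega
\]
converges, uniformly for bounded $\varphi$. The strong limit $E(\varphi)$ is a continuous unitary group on $\mathcal H_b^{\rm R}$ that implements rotations about the $z$ axis. Thus $E(\varphi)=e^{ic\varphi}V_b(e^{i\varphi\sigma^z/2})$ for some real $c$. A rotation by $\pi$ about the $x$ axis reverses both $q_b^\ell$ and $\sigma^z$, so $c=0$. The operator $V_b(-1)$ is a scalar, because it implements the identity. By (\ref{tau}), (\ref{height}) and (\ref{q}),
\[
V_b(-1)=\lim_{\ell\to\infty}\omega(e^{i\pi q_b^\ell})=(-1)^b\nu .
\]
This proves (c).

\emph{Invariant vectors.} For later use, we show that both factors contain a singlet when $(-1)^b\nu=1$. Since $\|q_b^\ell\Omega\|\le C$, the generators of $V_b$ have norm at most $C$ on $\Omega$. So $V_b$ contains a spin $j\le C$, uniformly in $b$. Take an even $k\ge2C$. Then $V_{b+k}$ contains an integer spin that also occurs in $(\mathbb C^2)^{\otimes k}$, so their tensor product $V_b$ contains a singlet. The left factor is treated in the same way, using $V_b^{\rm L}(g)\Omega=V_b(g)^\dagger\Omega$.

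\section*{Proof of the classification}

\emph{Different invariants.} Take bonds $b$, $c=b+3r$, $b'=b+6r$ and $c'=b+9r$. Use Lemma \ref{fluct}(iii), with the $r$ spins to the right of each bond, to define for $\psi$
\[
X=\exp\Big[\frac{i\pi}2\Big(\sum_{b<j\le b'}s_j-n_b+n_{b'}\Big)\Big].
\]
The integer in parentheses is even. By (\ref{height}) it vanishes except with probability $C/r$. So $X$ is a Hermitian unitary with $\|(1-X)\psi\|^2\le C/r$.

Since $\psi'$ is a singlet, we can make the same construction for it in the $\sigma^x$ basis, between $c$ and $c'$:
\[
X'=E_c^\dagger\,R\,E_{c'},\qquad E_c=e^{i\pi n'_c/2},\qquad R=\prod_{c<j\le c'}e^{i\pi\sigma_j^x/2}.
\]
We commute $X$ through the three factors of $W^\dagger X'W$.

First, $W^\dagger E_{c'}W$ commutes with $X$, because their supports are disjoint.

Second, $W^\dagger E_c^\dagger W$ is supported where $X$ acts as the global $\pi$ rotation about $z$. This rotation commutes with $W$ and reverses $n_c'$. It gives the sign $e^{i\pi n_c'}=(-1)^c\nu'$.

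Third, the gates outside the light cones of $c$ and $c'$ cancel in $W^\dagger RW$. This leaves $(W_cW_{c'})^\dagger R\,W_cW_{c'}$, with symmetric unitaries $W_c,W_{c'}$ supported within $r$ sites of these bonds. Both commute with $X$, the first by symmetry and the second by its support. The operator $R$ reverses $n_{b'}$ and the spins $c<j\le b'$. It gives the sign $(-1)^{b'-c}(-1)^{b'}\nu=(-1)^c\nu$.

The total sign is $\nu\nu'=-1$. Both $X$ and $W^\dagger X'W$ are supported in a segment of $12r$ sites. Repeat the construction in $k=\lfloor N/(12r)\rfloor$ disjoint segments. Let $\Pi$ and $\Pi'$ project on the joint $+1$ eigenspaces of the two families. Anticommutation in each segment gives $\Pi\Pi'\Pi=2^{-k}\Pi$. Hence
\[
|\langle W^\dagger\psi'|\psi\rangle|\le\|\Pi'\Pi\|+\|(1-\Pi)\psi\|+\|(1-\Pi')W^\dagger\psi'\|\le2^{-k/2}+C\sqrt{k/r},
\]
which proves Theorem \ref{class}(a).

\emph{Equal invariants.} It suffices to show that every Lax-gapped sequence with $N\to\infty$ and fixed $\nu$ has a subsequence along which the circuit of Theorem \ref{class}(b) exists. Fix $n\ge2$ with $n>2/\eta$, and a small $\delta>0$. Choose $n$ bonds with $(-1)^b\nu=1$, spaced $N/n+O(1)$ sites apart. Pass to a subsequence with a thermodynamic limit around each of them.

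In the $i$th limit there are unit singlets $\Omega_{\rm L},\Omega_{\rm R}$ in the two factors. Both $\Omega$ and $\Omega_{\rm L}\otimes\Omega_{\rm R}$ are invariant. So there is a self-adjoint $S$ of rank at most two, commuting with $U(g)$, such that $e^{iS}\Omega=\Omega_{\rm L}\otimes\Omega_{\rm R}$. By Kaplansky's density theorem \cite{BR}, $S$ is the strong limit of a bounded sequence of local self-adjoint operators. Averaging them over SU(2) preserves the convergence. Exponentiating, we obtain a local symmetric unitary $W_i$ with
\[
\|W_i\Omega-\Omega_{\rm L}\otimes\Omega_{\rm R}\|\le\delta .
\]

We must check that these unitaries also cut the finite ring. Take the $O_i$ of Lemma \ref{cut} with error $\delta^2$, and pass to a subsequence along which they converge. The bound (\ref{split}) holds for $O_i\Omega$ with $\varepsilon=\delta^2$. Evaluating it on the projector onto $O_i\Omega$ shows that the Schmidt weights satisfy $\sum_kp_k^3\ge1-3\delta^2$. So $O_i\Omega$ is within $\sqrt6\,\delta$ of a unit product vector. By irreducibility there are local unitaries $a_i^{\rm L},a_i^{\rm R}$, one on each side of the bond, that bring it within $3\delta$ of $\Omega_{\rm L}\otimes\Omega_{\rm R}$. All these operators are local, so for large $N$
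\[
\|(W_i-a_i^{\rm L}a_i^{\rm R}O_i)\psi\|\le5\delta .
\]
Operators belonging to different bonds commute. The singlet $\prod_iW_i\psi$ is therefore within $\delta'=5n\delta+\delta^2$ of a product over the arcs.

The reduced state of this singlet on each arc has an eigenvalue of at least $1-\delta'^2>\frac12$. That eigenvalue is simple, so its eigenvector is a singlet. Up to a phase, $\prod_iW_i\psi$ is within $\sqrt{2n}\,\delta'$ of the product of these singlets. A second layer, with one symmetric gate on each arc, maps them to nearest-neighbor dimers and gives $\mathrm{MG}_\nu$. The total range is $N/n+O(1)\le\eta N$. Taking $\delta$ small proves Theorem \ref{class}(b).

\section*{Proof of the periodic phase diagram}

In this section constants depend on the unit cell. For $0\le m<M$ put $t_m=1-(2m+1)/M$. Expanding $1/\sin$ in a geometric series for $\operatorname{Im}y>0$ gives
\[
\sum_{n=0}^{M-1}\frac{e^{i\pi(2m+1)(y+n)/M}}{\sin[\pi(y+n)/M]}=\frac{Me^{i\pi y}}{\sin\pi y}.
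\]
With the term $n=0$ removed, the sum tends to $iMt_m$ as $y\to0$. Let $e_{m,\alpha}$ be the vector with entries $M^{-1/2}e^{i\pi(2m+1)(y_\alpha+n)/M-i\pi y_\alpha}$ on the sites $\alpha+np$, and zero elsewhere. In this orthonormal basis,
\begin{equation}\label{bloch}
L=\bigoplus_{m=0}^{M-1}M(L_p-t_m).
\end{equation}
Since $\lambda_1\ge1$, the positive eigenvalues are $M(\lambda_k-t_m)$. This gives $\Lambda_1$ in (\ref{cell}).

By (\ref{spec}), $(\Pf T)^2=(\Pf T_p)^2\prod_k\mathcal R(\lambda_k)$, where
\[
\mathcal R(\lambda)=\frac{M[M(\lambda-1)+2]}{\lambda+1}\prod_{m=1}^{M-1}\big[M^2(\lambda-t_m)^2-1\big]>0\qquad(\lambda\ge1).
\]
The $\lambda_k$ are simple, so they are real analytic on the connected set of unit cells. Hence $\Pf T=\pm\Pf T_p\prod_k\mathcal R(\lambda_k)^{1/2}$ with one sign on the whole set. When all the distances $y_{2k}-y_{2k-1}$ tend to zero, both Pfaffians tend to $+\infty$. The sign is therefore $+$, which proves (\ref{cell}).

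\emph{Nonzero Pfaffian.} By (\ref{spec}), $\lambda_1>1$, so (\ref{cell}) gives the Lax gap. Displacements by at most $\delta\le a/4$ change $L_{ij}$ by at most $C\delta N/d_{ij}^2$. By the Schur test they change $L$ by at most $C\delta N$ in norm. For small $\delta$ the gap stays open along the straight path to the new positions, with $\Lambda_1>1$. So $\Pf T$ does not vanish on the path, and $\nu$ is unchanged.

Put $\mathcal G(t)_{\alpha\beta}=e^{i\pi t(y_\beta-y_\alpha)}[(L_p-t)^{-1}]_{\alpha\beta}$, which is smooth on $[-1,1]$. Equation (\ref{bloch}) and two integrations by parts give
\[
\lim_{M\to\infty}MG_{\alpha,\beta+np}=\frac12\int_{-1}^1e^{-i\pi(1-t)n}\mathcal G(t)_{\alpha\beta}\,dt
=\frac{[\mathcal G(1)-\mathcal G(-1)]_{\alpha\beta}}{2\pi in}+O(n^{-2}).
\]
We have $\mathcal G(\pm1)^{-1}=i(T_p\pm i\mathbf 1\mathbf 1^{\mathsf T})$ and $\mathbf 1^{\mathsf T}u=0$. It follows that $\mathcal G(\pm1)=-iT_p^{-1}\pm uu^{\mathsf T}$. Multiplying by $\lim L_{\alpha,\beta+np}/M=i/[\pi(n+y_\beta-y_\alpha)]$ gives (\ref{tail}).

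\emph{Zero Pfaffian.} Now $\lambda_1=1$ and $\tau=0$. Put $\rho_n=\sum_jz_j^ns_j$ and $v^{(m)}=Z^mv$. For $n\ge1$, Eq.~(\ref{var}) and iteration of (\ref{rank}) give
\begin{equation}\label{rho}
\|\rho_n\|_2^2=\tfrac12\operatorname{Tr}\big[G(2L-Z^nLZ^{-n}-Z^{-n}LZ^n)\big]=-2\sum_{m=0}^{n-1}v^{(m)\dagger}Gv^{(m)} .
\end{equation}
Here we used that $G$ is imaginary and $v^{(-1-m)}=\overline{v^{(m)}}$.

Let $\chi(t)=\det(L_p-t)$, which is even, and let $\hat v_\alpha=e^{i\pi y_\alpha}$. Equation (\ref{rank}) for the cell gives
\[
F(t):=1+2\hat v^\dagger(L_p-t)^{-1}\hat v=\frac{\chi(2-t)}{\chi(t)} .
\]
The only zero of $\chi$ in $[0,1]$ is a simple zero at $1$. So $F$ is smooth on $[0,1]$ and $F(1)=-1$. By (\ref{bloch}), for $0\le m<M$,
\[
v^{(m)\dagger}Gv^{(m)}=\frac{F(t_m)-1}2,\qquad \|Gv^{(m)}\|^2=\frac{F'(t_m)}{2M}.
\]
The first identity gives $\|\rho_n\|_2^2\to2|n|$. The second gives
\begin{equation}\label{Gv}
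\|Gv^{(m)}\|\le C(1+|m|)N^{-1/2}
\end{equation}
for $0<2m+1\le M$, and complex conjugation extends this to $|2m+1|\le M$. For all other $m$, (\ref{Gv}) follows from $\|G\|\le1$. By (\ref{rho}), $\|\rho_n\|_2\le C|n|$ uniformly in $M$. Translation by one cell shows that $\av{\rho_n\bar\rho_{n'}}=0$ unless $n\equiv n'$ modulo $M$. Dominated convergence now proves (\ref{LL}).

To exclude circuits we also need uniform integrability. By (\ref{gen}),
\[
\av{e^{\pm X_f}}^2=\det(1+G\Delta),\qquad \Delta_{ij}=\big[\cosh(f(\theta_i)-f(\theta_j))-1\big]L_{ij}.
\]
The entries of $\Delta$ are the values of a fixed smooth function of two angles, antiperiodic in each. Hence $\Delta=\sum_{m,m'}c_{mm'}v^{(m)}v^{(m')\dagger}$, with rapidly decreasing coefficients independent of $N$. By (\ref{Gv}), the trace norm of $G\Delta$ is bounded uniformly in $N$. So is $\av{e^{\pm X_f}}$.

Take nonzero $f,g\ge0$ with separated supports. In a state made from a product state by a circuit of range $o(N)$, the observables $X_f$ and $X_g$ are independent for large $N$. Suppose that $\psi$ were within $o(1)$ of such states. The exponential moment bound and $\av{X_f}=0$ would then force $\av{X_fX_g}\to0$. But (\ref{LL}) gives
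\[
\lim_{M\to\infty}\av{X_fX_g}=-\frac1{4\pi^2}\iint\frac{f(\theta)g(\theta')}{\sin^2[(\theta-\theta')/2]}\,d\theta\,d\theta'<0 .
\]
This contradiction completes the proof of Theorem \ref{periodic}.

\end{document}
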